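\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathrm k}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\QQ}{\mathrm Q}
\newcommand{\BE}{\mathrm{BE}}
\numberwithin{equation}{section}

\begin{document}
\title[Transformation Law for the Ricci Tensor of a Diffusion Operator]{A Short Proof of the Transformation Law for the Ricci Tensor of a Diffusion Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sturm's estimate for the $N$-Ricci tensor of a diffusion operator under time change and drift, including the equality for conformal transformations. At a zero of $u$, the transformed $\Gamma_2$-operator evaluated at $u$ is expressed exactly by the original one evaluated at $fu$, where $f$ is the conformal factor. Only the Leibniz rule and the Cauchy--Schwarz inequality are used. Neither Bochner's formula nor a Hessian estimate is needed.
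\end{abstract}

\maketitle

\section{Introduction}

A diffusion operator $\LL$ determines a metric, through its square field operator $\Gamma$, and a curvature, through the iterated operator $\Gamma_2$ of Bakry and \'Emery \cite{BE}. Sturm \cite{Stu} extracted from these the \emph{$N$-Ricci tensor}
\[
\RR_N(u)(x)=\inf\big\{\QQ_N(v)(x):\ \Gamma(v-u)(x)=0\big\},\qquad
\QQ_N(v):=\Gamma_2(v)-\tfrac1N(\LL v)^2 .
\]
The Bakry--\'Emery condition $\BE(\K,N)$ is the inequality $\QQ_N\ge\K\,\Gamma$ or, equivalently, $\RR_N\ge \K\,\Gamma$. The main result of \cite{Stu} describes what happens to $\RR_N$ when $\LL$ is replaced by
\begin{equation}\label{Lprime}
\LL'=f^2\,\LL+f\,Y,\qquad Yu=\sum_{i=1}^r g_i\,\Gamma(h_i,u).
\end{equation}
Among these operators are
\begin{itemize}
\item time changes, $Y=0$;
\item drift transformations, $f=1$;
\item conformal transformations, $Y=-(N-2)\,\Gamma(f,\cdot)$.
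\end{itemize}
Primes will mark the objects built from $\LL'$. With $\HH$ denoting the Hessian, put
\begin{align}
Wu&=Yu+(N-2)\,\Gamma(f,u),\notag\\
DY(u)&=\Gamma(u,Yu)-\tfrac12Y\Gamma(u)
=\sum_i\big[g_i\,\HH_{h_i}(u,u)+\Gamma(g_i,u)\,\Gamma(h_i,u)\big],\label{defs}\\
B(u)&=\big(f\LL f-\Gamma(f)+Yf\big)\,\Gamma(u)-\Gamma(f,u)\,Wu-f\,DY(u).\notag
\end{align}
Thus $W$ vanishes for the conformal transformation.

\begin{theorem}[Sturm]\label{main}
For all $1\le N<N'\le\infty$ and all $u$,
\begin{equation}\label{main-est}
\RR'_{N'}(u)\ \ge\ f^4\,\RR_N(u)+f^2B(u)-\frac{(f\,Wu)^2}{N'-N}.
\end{equation}
For the conformal transformation, $\RR'_N(u)=f^4\,\RR_N(u)+f^2B(u)$.
\end{theorem}

This is Theorem 1.2 of \cite{Stu}, in the precise form given there in Theorems 6.1 and 7.2. The operator $\LL$ may be degenerate, $\RR_N$ may take the value $-\infty$, and $f$ may vanish or change sign. We use the conventions $1/\infty=0$ and $0\cdot(-\infty)=0$.

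Our proof rests on the following observation. To compute at a point $x$, one may subtract a constant from $u$ so that $u(x)=0$. Then, at $x$,
\begin{equation}\label{key}
\Gamma_2'(u)=f^2\big[\QQ_N(fu)+B(u)\big]+\frac1N\big(\LL'u-f\,Wu\big)^2 .
\end{equation}
This identity comes from expanding $\Gamma(fu)$ and $\LL(fu)$. In the conformal case it reads $\QQ'_N(u)=f^2[\QQ_N(fu)+B(u)]$, and in general one applies the Cauchy--Schwarz inequality to its last term. The theorem follows by taking infima. A short lemma, needed only for degenerate operators, ensures that $B$ stays constant while we do so.

\medskip

The earlier proofs known to us expand $\Gamma_2'(u)$, meet a term containing the Hessian of $u$, and absorb it by a lower bound for $\Gamma_2(u)$ in terms of that Hessian. In \cite{Stu} this bound is Theorem 3.1, a self-improvement result obtained from the multivariate chain rule for $\Gamma_2$. The conformal equality is then deduced by estimating the inverse transformation too. Han \cite{Han} and Han--Sturm \cite{HS} use an improved Bochner inequality and frames in the tangent module, and \cite{BRRT} follows \cite{HS}. These three papers treat non-smooth settings, which we do not consider. Carron--Mondello--Tewodrose \cite[Section 2.3]{CMT} give a concise proof for time changes of the Laplace--Beltrami operator, based on Bochner's formula and traceless tensors. Related calculations appear in \cite[Sections 6.9.2 and C.6]{BGL}. In the proof below, the Hessian of $u$ cancels before any inequality is used, so the self-improvement step disappears. The conformal equality is read off from the same identity.

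Testing a curvature-dimension inequality on polynomials in given functions is Bakry's idea, see \cite{Bak,Led}. Up to the factor $f(x)$, our function $fu$ belongs to the family of test functions in the proof of \cite[Theorem 3.1]{Stu}. Our contribution is to choose it in advance and compare the two operators directly through \eqref{key}. This choice has a classical counterpart in conformal geometry, see Remark \ref{geometry}. The scalar inequality \eqref{CS} is the usual one for drift transformations. No result of the papers just cited is used in the proof. Theorem numbers from \cite{Stu} refer to its arXiv version.

\tableofcontents

\section{Diffusion Operators and their Ricci Tensors}

\subsection{The Square Field Operator and the Hessian}

Let $\A$ be an algebra of real functions on a set $X$, containing the constants, and let $\LL:\A\to\A$ be linear. Put
\begin{align*}
\Gamma(u,v)&=\tfrac12\big[\LL(uv)-u\LL v-v\LL u\big],\\
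\Gamma_2(u,v)&=\tfrac12\big[\LL\Gamma(u,v)-\Gamma(u,\LL v)-\Gamma(v,\LL u)\big],\\
\HH_h(u,v)&=\tfrac12\big[\Gamma(u,\Gamma(h,v))+\Gamma(v,\Gamma(h,u))-\Gamma(h,\Gamma(u,v))\big],
\end{align*}
and write $\Gamma(u)=\Gamma(u,u)$, $\Gamma_2(u)=\Gamma_2(u,u)$. We assume only that
\begin{equation}\label{axioms}
\Gamma(u)\ge0,\qquad \Gamma(uv,w)=u\,\Gamma(v,w)+v\,\Gamma(u,w)\qquad(u,v,w\in\A).
\end{equation}
In particular, $\Gamma(1,\cdot)=0$ and $\LL1=0$.

The diffusion operators of \cite{Stu} satisfy \eqref{axioms}: the Leibniz rule is their chain rule applied to $\psi(y)=y_1y_2y_3$. If the algebra in \cite{Stu} does not contain the constants, we adjoin them and set $\LL1=0$. This does not alter $\RR_N$, because $\QQ_N$ and $\Gamma$ are unchanged when a constant is added to their argument.

We will repeatedly use that, at a point where $a\in\A$ vanishes,
\begin{equation}\label{zero}
\Gamma(ab,\cdot)=b\,\Gamma(a,\cdot),\qquad
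\LL(ab)=b\,\LL a+2\Gamma(a,b),\qquad
\LL(a^2b)=2b\,\Gamma(a).
\end{equation}
Throughout, $f,g_i,h_i\in\A$. The operator $\LL'$ in \eqref{Lprime} has $\Gamma'=f^2\Gamma$, so it also satisfies \eqref{axioms}.

\subsection{The Ricci Tensor}

By the Cauchy--Schwarz inequality, $\Gamma(g)(x)=0$ implies $\Gamma(g,\cdot)(x)=0$. For fixed $x\in X$ consider the affine space
\[
[u]=\big\{v\in\A:\ v(x)=0,\ \ \Gamma(v,\cdot)(x)=\Gamma(u,\cdot)(x)\big\}.
\]
Then, at $x$,
\begin{equation}\label{ricci}
\RR_N(u)=\inf_{v\in[u]}\QQ_N(v),\qquad \RR_N(cu)=c^2\,\RR_N(u)\quad(c\in\R\setminus\{0\}).
\end{equation}
If $f(x)\ne0$, the operators $\LL$ and $\LL'$ define the same classes $[u]$.

\section{Two Identities for Products}

\begin{proposition}\label{product}
For $N\in[1,\infty)$ and $u\in\A$, identity \eqref{key} holds at every point $x$ with $u(x)=0$.
\end{proposition}

\begin{proof}
Put $v=fu$ and $p=\Gamma(f,u)$. On all of $X$,
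\[
\Gamma(v)=f^2\Gamma(u)+2vp+u^2\Gamma(f),\qquad \LL v=f\LL u+2p+u\LL f .
\]
Apply $\frac12\LL$ to the first equation and $\Gamma(v,\cdot)$ to the second, and evaluate at $x$. There $u=v=0$ and $\Gamma(v,\cdot)=f\,\Gamma(u,\cdot)$, so \eqref{zero} gives
\begin{align*}
\tfrac12\LL\Gamma(v)&=\tfrac12\LL\big(f^2\Gamma(u)\big)+p\,\LL v+2\Gamma(v,p)+\Gamma(f)\,\Gamma(u),\\
\Gamma(v,\LL v)&=\Gamma(u,f^2\LL u)-p\,f\LL u+2\Gamma(v,p)+(f\LL f)\,\Gamma(u).
\end{align*}
On subtracting, the terms $2\Gamma(v,p)$ cancel. Since $f\LL u=\LL v-2p$ at $x$, we get
\begin{align*}
T&:=\tfrac12\LL\big(f^2\Gamma(u)\big)-\Gamma(u,f^2\LL u)\\
&\phantom{:}=\Gamma_2(v)-2p\,\LL v+2p^2+\big(f\LL f-\Gamma(f)\big)\Gamma(u)\\
&\phantom{:}=\QQ_N(v)+\tfrac1N(\LL v-Np)^2-(N-2)p^2+\big(f\LL f-\Gamma(f)\big)\Gamma(u).
\end{align*}
On the other hand, by the definition of $\Gamma_2'$,
\begin{align*}
\Gamma_2'(u)&=f^2\,T+\tfrac12f\,Y\big(f^2\Gamma(u)\big)-f^2\,\Gamma(u,fYu)\\
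&=f^2\big[T+(Yf)\,\Gamma(u)-p\,Yu-f\,DY(u)\big].
\end{align*}
Insert the value of $T$ and use $f(\LL v-Np)=\LL'u-f\,Wu$ to obtain \eqref{key}.
\end{proof}

\begin{remark}\label{geometry}
On a Riemannian manifold, the traceless part of $D^2\sigma+\sigma P$, with $P$ the Schouten tensor, is conformally covariant on densities $\sigma$ of weight one \cite{BEG}. At a zero of $\sigma$ the curvature term drops out. Hence, at a zero of $u$, the traceless Hessian of $u$ for the metric $f^{-2}g$ is $1/f$ times that of $fu$ for $g$. This explains why $fu$ is the right test function.
\end{remark}

At $x$, all terms of $Wv$ and $B(v)$ except the Hessians $\HH_{h_i}(v,v)$ visibly depend only on the class $[v]$. For an elliptic operator on a manifold, so do the Hessians. The general case is covered by the next lemma, a variant of \cite[Corollary 3.3]{Stu} that requires nothing of $h$.

\begin{lemma}\label{null}
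Let $N\in[1,\infty]$ and $x\in X$.
\begin{itemize}
\item[(i)] If $g(x)=h(x)=0$ and $\Gamma(g)(x)=0$, then for all $v\in\A$
\[
\QQ_N(v+gh)=\QQ_N(v)-4\,\HH_h(v,g)\qquad\text{at }x.
\]
\item[(ii)] If $\RR_N(u)(x)>-\infty$, then $v\mapsto\HH_h(v,v)(x)$ is constant on $[u]$ for every $h\in\A$. Consequently, so are $DY(\cdot)(x)$ and $B(\cdot)(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At $x$ we have $\Gamma(g,\cdot)=0$. So \eqref{zero} gives $\Gamma(gh,\cdot)=0$, $\LL(ga)=a\LL g$ for every $a$, and $\LL(gh)=0$. It also shows that $\LL$ applied to
\[
\Gamma(gh)=g\,\big[g\,\Gamma(h)+2h\,\Gamma(g,h)\big]+h^2\,\Gamma(g)
\]
vanishes at $x$. Hence $\Gamma_2(gh)=0$ there. Moreover, at $x$,
\begin{align*}
\LL\Gamma(v,gh)&=\LL\big(g\Gamma(v,h)+h\Gamma(v,g)\big)=\Gamma(v,h)\,\LL g+2\Gamma(h,\Gamma(v,g)),\\
\Gamma(v,\LL(gh))&=\Gamma\big(v,\,g\LL h+h\LL g+2\Gamma(g,h)\big)=\Gamma(v,h)\,\LL g+2\Gamma(v,\Gamma(g,h)).
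\end{align*}
The difference is $2\Gamma_2(v,gh)=-4\HH_h(v,g)$, which proves (i).

(ii) Subtracting a constant, assume $h(x)=0$. For $v_0,v_1\in[u]$ put $v=\frac12(v_0+v_1)$ and $g=v_1-v_0$. Then $v+tgh\in[u]$ for all $t\in\R$. By (i), the affine function $t\mapsto\QQ_N(v)-4t\,\HH_h(v,g)$ is bounded below by $\RR_N(u)$, so its slope is zero. Thus $\HH_h(v_1,v_1)-\HH_h(v_0,v_0)=2\HH_h(v,g)=0$ at $x$.
\end{proof}

\begin{example}
The hypothesis in (ii) cannot be dropped. Take $\LL=\partial_1^2+(\partial_2+x_1\partial_3)^2$ on $\R^3$ and $x=0$. The functions $v_t=x_1+tx_3$ all lie in one class, but $\HH_{x_2}(v_t,v_t)(0)=t$.
\end{example}

\section{The Ricci Tensor of the Transformed Operator}

We first prove \eqref{main-est}. Written out by means of \eqref{defs} and $\frac12\LL f^2=f\LL f+\Gamma(f)$, it takes the form stated in \cite[Theorem 6.1]{Stu}.

\begin{theorem}\label{general}
For $1\le N<N'\le\infty$ and $u\in\A$,
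\begin{align*}
\RR'_{N'}(u)\ \ge\ &f^4\,\RR_N(u)-\frac1{N'-N}\Big(\frac{N-2}2\,\Gamma(f^2,u)+\sum_i fg_i\,\Gamma(h_i,u)\Big)^2\\
&+\frac12\big(f^2\LL f^2-\Gamma(f^2)\big)\Gamma(u)-\frac{N-2}4\,\Gamma(f^2,u)^2-\sum_if^3g_i\,\HH_{h_i}(u,u)\\
&+\frac12\sum_ifg_i\,\Gamma(h_i,f^2)\,\Gamma(u)-\sum_if^2\,\Gamma(fg_i,u)\,\Gamma(h_i,u).
\end{align*}
\end{theorem}

\begin{proof}
We work at a fixed point $x$ and put $c=f(x)$. If $c=0$, then $\LL'$ and $\Gamma'$ vanish at $x$, hence so do $\Gamma_2'$ and both sides of \eqref{main-est}. So let $c\neq0$. We may also assume $\RR_N(u)>-\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\frac{(a+b)^2}{N'}\le\frac{a^2}N+\frac{b^2}{N'-N}\qquad(a,b\in\R).
\end{equation}
For $v\in[u]$ take $a=\LL'v-c\,Wv$ and $b=c\,Wv$. Then \eqref{key} yields
\[
\QQ'_{N'}(v)\ \ge\ c^2\,\QQ_N(fv)+c^2B(v)-\frac{(c\,Wv)^2}{N'-N}.
\]
Here $Wv=Wu$, and $B(v)=B(u)$ by Lemma \ref{null}(ii). Since $fv\in[cu]$, we have $\QQ_N(fv)\ge c^2\,\RR_N(u)$ by \eqref{ricci}. Taking the infimum over $v\in[u]$ gives \eqref{main-est}.
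\end{proof}

\begin{corollary}[{\cite[Corollary 6.2]{Stu}}]\label{be}
If $\LL$ satisfies $\BE(\K,N)$ and $N'>N$, then $\LL'$ satisfies $\BE(\K',N')$ for every $\K':X\to\R$ such that, at each point,
\[
\K'\le f^2\K+\inf\Big\{B(u)-\frac{(Wu)^2}{N'-N}:\ \Gamma(u)=1\Big\}.
\]
\end{corollary}

\begin{proof}
Where $\Gamma(u)>0$, insert $\RR_N(u)\ge\K\,\Gamma(u)$ in \eqref{main-est} and use homogeneity. Where $\Gamma(u)=0$, we have $\RR'_{N'}(u)=\RR'_{N'}(0)\ge f^4\,\RR_N(0)\ge0$.
\end{proof}

\section{The Conformal Case}

Now let $Y=-(N-2)\Gamma(f,\cdot)$ with $N\in[1,\infty)$. Then $W=0$, and \eqref{defs} reduces to
\[
B(u)=\big(f\LL f-(N-1)\Gamma(f)\big)\,\Gamma(u)+(N-2)\,f\,\HH_f(u,u).
\]
The next statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{conformal}
For all $f,u\in\A$, the operator $\LL'=f^2\LL-\frac{N-2}2\Gamma(f^2,\cdot)$ satisfies
\[
\RR'_N(u)=f^4\,\RR_N(u)+f^2B(u).
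\]
In particular, Corollary \ref{be} holds for it with $N'=N$ and the term containing $W$ omitted.
\end{theorem}

\begin{proof}
As before, we work at a point $x$ with $c=f(x)\ne0$. By \eqref{key},
\begin{equation}\label{conf-key}
\QQ'_N(v)=c^2\,\QQ_N(fv)+c^2B(v)\qquad(v\in[u]).
\end{equation}
If $\RR_N(u)=\RR'_N(u)=-\infty$, the claim holds. Otherwise Lemma \ref{null}(ii) applies to $\LL$ or to $\LL'$. In either case $B$ is constant on $[u]$, because
\[
\HH'_f(v,v)-f^4\,\HH_f(v,v)=2f^3\,\Gamma(f,v)^2-f^3\,\Gamma(f)\,\Gamma(v)
\]
is constant there. It remains to see that $\inf_{v\in[u]}\QQ_N(fv)=\RR_N(cu)$.

If $1/f\in\A$, this is immediate, since $v\mapsto fv$ maps $[u]$ onto $[cu]$. For general $f$, it still maps $[u]$ into $[cu]$. Given $z\in[cu]$, put $v=c^{-2}(2c-f)z\in[u]$. Then $fv=z+gz$, where $g=-(1-f/c)^2$ satisfies $g(x)=\Gamma(g)(x)=0$. As $2\HH_z(z,g)=\Gamma(g,\Gamma(z))=0$ at $x$, Lemma \ref{null}(i) gives $\QQ_N(fv)=\QQ_N(z)$. So the two infima agree.
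\end{proof}

\begin{remark}
In the setting of \cite{Stu} one may take $f=e^{-w}$ with $w\in\A$. The chain rule gives $\LL f=f\,(\Gamma(w)-\LL w)$ and $\HH_f(u,u)=f\,(\Gamma(w,u)^2-\HH_w(u,u))$. For $\LL'=e^{-2w}(\LL+(N-2)\Gamma(w,\cdot))$ we thus recover \cite[Theorem 7.2]{Stu}:
\begin{align*}
\RR'_N(u)=e^{-4w}\Big(\RR_N(u)&-\big[\LL w+(N-2)\Gamma(w)\big]\Gamma(u)\\
&-(N-2)\big[\HH_w(u,u)-\Gamma(w,u)^2\big]\Big).
\end{align*}
\end{remark}

\section{Time Changes and Drifts}

\subsection{Time Changes}
For $Y=0$ we have $Wu=(N-2)\Gamma(f,u)$. Theorem \ref{general} and the bound $\Gamma(f,u)^2\le\Gamma(f)\Gamma(u)$ give the following. For $N'=\infty$, the quotient $\frac{N'-2}{N'-N}$ is read as $1$.

\begin{corollary}
For $\LL'=f^2\LL$ and $N'>N$,
\[
\RR'_{N'}(u)\ge f^4\,\RR_N(u)+f^2\Big[\big(\tfrac12\LL f^2-2\Gamma(f)\big)\Gamma(u)-\frac{(N-2)(N'-2)}{N'-N}\,\Gamma(f,u)^2\Big].
\]
Hence $\BE(\K,N)$ for $\LL$ implies $\BE(\K',N')$ for $\LL'$ with
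\[
\K'=f^2\K+\tfrac12\LL f^2-\Big(2+\frac{[(N-2)(N'-2)]_+}{N'-N}\Big)\Gamma(f).
\]
\end{corollary}

Here $B$ contains no Hessian, so this case needs only Proposition \ref{product} and \eqref{CS}.

\subsection{Drifts}
For $f=1$ we have $W=Y$ and $B=-DY$. Theorem \ref{general} becomes the familiar estimate of \cite{BE,Bak}, in the form
\[
\RR'_{N'}(u)\ge\RR_N(u)-DY(u)-\frac{(Yu)^2}{N'-N}.
\]
For $N=N'=\infty$ the drift transformation takes the place of the conformal one \cite[Remark 7.3]{Stu}, and there is again an equality:
\[
\RR'_\infty(u)=\RR_\infty(u)-DY(u).
\]
Indeed, $\Gamma_2'=\Gamma_2-DY$ by definition, and $\HH'=\HH$. By Lemma \ref{null}(ii), applied to $\LL$ or $\LL'$, the term $DY$ is constant on $[u]$ unless both sides equal $-\infty$.

\end{document}
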